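\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathcal P}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Dq}{\operatorname{D}_{\mathrm{qc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
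\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Pt}{\widetilde{\P}}
\newcommand{\Phit}{\widetilde\Phi}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[]{Lifting Fourier-Mukai transforms along finite flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Fourier-Mukai transform to lift along a finite flat cover, in any characteristic. It extends the theorem of Bridgeland and Maciocia to inseparable and branched canonical covers. For surfaces with numerically trivial canonical class we find all the torsors along which every transform lifts. Even over $\C$, these can be larger than the canonical cover.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence of derived categories is often best understood by passing to finite covers of the varieties involved. The basic result is due to Bridgeland and Maciocia \cite[Thm.~4.5]{BM}. Let
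$$\Phi:\D(Y)\lra\D(X)$$
be a Fourier-Mukai (FM) transform between smooth complex projective varieties with torsion canonical bundles. They show that $\Phi$ lifts to an equivariant transform between the canonical covers, and that all equivariant transforms arise in this way.

Their theorem remains true in characteristic prime to the order of $\omega_X$ \cite{HLiT,HLoT,LZ}. Lombardi and Popa \cite{LP} treated other cyclic \'etale covers. Krug and Sosna \cite{KS}, building on work of Ploog \cite{Pl}, gave criteria in terms of linearisations of the kernel, for descent along Galois covers and for lifting when the group is abelian. The covers in these lifting results are \'etale and abelian, of degree prime to the characteristic.

\smallskip

Here we decide when $\Phi$ lifts along an arbitrary finite flat cover $p:\Xt\to X$, over any algebraically closed field and with no hypothesis on $\omega_X$. The condition involves only the individual objects $\Phi(\OO_y)$, and the cover of $Y$ is constructed rather than assumed. For a torsor under a finite group scheme, which need be neither commutative nor reduced, Theorem \ref{main} says the following.

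\begin{quote}
\emph{The transform $\Phi$ lifts along $p$ if and only if each $\Phi(\OO_y)$ is the direct image of an object of $\D(\Xt)$. There is then an equivariant lift.}
\end{quote}

Dually, an equivariant transform descends precisely when it takes the structure sheaf to a pull-back (Theorem \ref{descent}). We obtain both halves of the theorem of \cite{BM} in every characteristic, and also lifts to cyclic covers branched along pluricanonical divisors (Theorem \ref{canonical}).

\smallskip

One would then like to know the largest cover along which \emph{every} transform lifts. Theorem \ref{surfaces} gives the answer, among torsors, for all surfaces with numerically trivial canonical class in all characteristics. It is the surface itself in the K3 and abelian cases. For an Enriques surface it is the K3-like double cover, even in characteristic 2 when $\omega_X$ is trivial. For a bielliptic or quasi-bielliptic surface $(E\times C)/G$ it is the product $E\times C$.

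The last statement reverses the expectation expressed in the final remark of \cite{BM} (arXiv version), that transforms need not lift to $E\times C$ when $G$ is not cyclic. In higher dimensions we do not find the largest cover in general. We do show that over $\C$ it can exceed the canonical cover in every dimension at least two (Theorem \ref{irregular} and Example \ref{fermat}).

\smallskip

Viewing a cover as a monad is a standard device; see for instance \cite{El}. Our treatment of bielliptic surfaces uses an inequality of Mukai \cite{Mu}, and a reduction by relative transforms of the kind found in \cite{BM2} and in the work of Potter \cite{Po} and Tochitani \cite{To} on autoequivalences of these surfaces.

\subsection*{Notation}
We work over an algebraically closed field $k$. The letters $X$ and $Y$ denote smooth connected projective varieties, and points are closed points. For a projective scheme $Z$ we write $\D(Z)$ for the bounded derived category of coherent sheaves, and $\Dq(Z)$ for the $k$-linear stable $\infty$-category of quasi-coherent complexes. Functors between these categories are derived. An object $F$ of $\D(X)$ is \emph{special} if $F\otimes\omega_X\cong F$.

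\section{Finite covers}

\subsection{}\label{covers}
A \emph{cover} of $X$ is a finite flat surjective morphism $p:\Xt\to X$. We allow $\Xt$ to be singular or non-reduced. By a \emph{torsor} we mean a torsor under a finite group scheme $G$ over $k$. It is \emph{trivial on} an $X$-scheme $Z$ if $Z\to X$ factors through $\Xt$. If a torsor has $H^0(\OO_{\Xt})=k$, then each of its endomorphisms over $X$ is an automorphism, since it is given by a morphism $\Xt\to G$, necessarily constant.

A line bundle $L$ and a section $s$ of $L^n$ define the \emph{cyclic cover}
$$\Spec\bigoplus_{i=0}^{n-1}L^{-i}\lra X,$$
where the multiplication uses $s:L^{-n}\to\OO_X$. When $L=\omega_X$ has order $n$ and $s\neq0$, this is the \emph{canonical cover}. It is a $\mu_n$-torsor with $H^0(\OO_{\Xt})=k$, and it is inseparable if the characteristic divides $n$.

\subsection{}\label{list}
Let $X$ be a surface with $K_X\equiv0$. We use the classification of Bombieri and Mumford \cite{B2,B3} to define a torsor $X^\flat\to X$ with $H^0(\OO_{X^\flat})=k$.

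If $X$ is a K3 or abelian surface, put $X^\flat=X$.

If $X$ is an Enriques surface, then its Picard scheme has dimension zero and $\Pic^\tau_X$ has order 2. Let $p:X^\flat\to X$ be the associated torsor under the Cartier dual of $\Pic^\tau_X$. The surface $X^\flat$ is integral and Gorenstein, with trivial dualising sheaf and $H^1(\OO_{X^\flat})=0$, and there is an exact sequence
\begin{equation}\label{enr}
0\lra\OO_X\lra p_*\OO_{X^\flat}\lra\omega_X\lra0.
\end{equation}
If $\omega_X$ is non-trivial, $X^\flat$ is the canonical cover. Otherwise the characteristic is 2 and the group is $\Z/2$ or $\alpha_2$. See \cite[\S\S1--2]{Li}.

In the remaining case $X=(E\times C)/G$, and we put $X^\flat=E\times C$. Here $E$ is an elliptic curve and $G\subset E$ is a finite subgroup scheme acting faithfully on $C$. Either $C$ is an elliptic curve and $X$ is \emph{bielliptic}, or $C$ is a cuspidal cubic in characteristic 2 or 3 and $X$ is \emph{quasi-bielliptic}. There are two fibrations
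$$\alpha:X\lra E/G,\qquad\beta:X\lra C/G,$$
and the fibres of $\alpha$ are the isomorphic images of the curves $\{e\}\times C$. The Picard number of $X$ is 2 and $\chi(\OO_X)=0$.

Let $\lambda$ be the least positive degree of a line bundle on $X$ along the fibres of $\alpha$. Put $J=\Pic^0(C)$, and let $G_0$ be the quotient of $G$ which acts faithfully on $J$.

\begin{lemma}\label{orbits}
The group scheme $G$ acts freely on a dense open subset of $C$. The group scheme $G_0$ is non-trivial, and the locus $J^\circ\subset J$ where it acts freely is dense. One has $\lambda\leq3$, and any $G$-invariant effective divisor supported in $J^\circ$ has degree divisible by $\lambda$ and sum zero in $J(k)$.
\end{lemma}

\begin{proof}
Both $G$ and $G_0$ embed in elliptic curves, so their Lie algebras have dimension at most one. For a faithful action on an integral curve, the stabiliser of a general point therefore has zero Lie algebra. It has no non-trivial $k$-points, so it is trivial. An invariant divisor on $J^\circ$ descends to the smooth curve $J^\circ/G_0$, so it is a sum of scheme-theoretic orbits. It is thus enough to consider a single orbit.

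Suppose $C$ is smooth. By the list in \cite[Thm.~4]{B2}, $G=G_1\times G_0$, where $G_0$ is a non-trivial cyclic group fixing a point of $C$, and $G_1$ is a group scheme of translations whose order is at most 3 and divides $|G_0|$. The $G_1$-orbit of the fixed point is a $G$-invariant divisor, so $\lambda$ divides $|G_1|$. Orbits in $J^\circ$ have degree $|G_0|$. They have sum zero because $\sum_{g\in G_0}g=0$ in the domain $\End(J)$.

Suppose $C$ is cuspidal, and let $\ell$ be the characteristic. The curve of cusps has degree $\ell$ on the fibres \cite[\S1]{B3}, so $\lambda$ divides $\ell$. If the identity component of $G$ acted trivially on $J=\mathbb G_a$, it would act on $C$ by translations of the smooth locus $\Pic^1(C)$. Then $G$ would fix the cusp scheme-theoretically, and $\alpha$ would have a section through the singular points of its fibres. This is impossible on a smooth surface. Hence $G_0$ is non-reduced, and each orbit in $J^\circ$ is $\ell$ times a divisor. Its degree and its sum are as claimed.
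\end{proof}

\section{Fourier-Mukai transforms}

\subsection{}\label{kernels}
Let $Z$ and $W$ be projective schemes. Taking a kernel to its integral functor identifies $\Dq(Z\times W)$ with the $\infty$-category of $k$-linear colimit-preserving functors $\Dq(Z)\to\Dq(W)$; see \cite[Thm.~8.9]{Toen} or \cite[Thm.~1.2]{BFN}. Isomorphisms of functors are understood in this sense. An \emph{FM transform} is an equivalence $\Dq(Z)\to\Dq(W)$ with kernel in $\D(Z\times W)$. For smooth varieties this agrees with the usual notion, by Orlov's theorem \cite{Or}.

We use two further standard facts \cite{Lu}. The categories $\Dq$ satisfy faithfully flat descent. For a cover $p:\Xt\to X$, the functor $p_*$ identifies $\Dq(\Xt)$ with the category of modules over the monad $p_*\OO_{\Xt}\otimes-$, and $p^*$ with the free module functor.

\subsection{}
The kernel of a transform $\Phi:\D(Y)\to\D(X)$ will be called $\P$, and we put $\P_y=\Phi(\OO_y)$. Comparison of the two adjoints of $\Phi$ gives $\dim X=\dim Y$ and
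\begin{equation}\label{serre}
\P\otimes\pi_X^*\omega_X\cong\P\otimes\pi_Y^*\omega_Y.
\end{equation}
In particular the objects $\P_y$ are special, and $\omega_X$ and $\omega_Y$ have the same order.

\begin{lemma}\label{diagonal}
Let $\K$ be an object of $\D(Y\times Y)$ whose restrictions $\K_y$ to $\{y\}\times Y$ are all sheaves of finite length. Suppose that $\K_y$ is a direct sum of copies of $\OO_y$ for a dense set of points $y$. Then $\K\cong\Delta_*\B$ for a vector bundle $\B$ on $Y$.
\end{lemma}

\begin{proof}
By \cite[Lemma 4.3]{Br}, $\K$ is a sheaf, flat over the first factor. Its support is finite over $Y$, so $\B=\pi_{1*}\K$ is locally free. By flatness each component of the support dominates $Y$, and so must be the diagonal. Local sections of $\I_\Delta$ act on $\B$ by endomorphisms which vanish in a dense set of fibres. As $Y$ is reduced, they act as zero.
\end{proof}

\subsection{}\label{transport}
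The rule $V\mapsto V\otimes-$ is a $k$-linear monoidal functor from vector bundles on $X$ to endofunctors of $\Dq(X)$. On kernels it is $V\mapsto\Delta_*V$. Since sheaves have no negative Ext groups, it is fully faithful as a functor of $\infty$-categories. In particular, monad structures on $V\otimes-$ are the same as associative algebra structures on $V$.

Given a transform $\Phi:\D(Y)\to\D(X)$, let $\V_X$ and $\V_Y$ be the full categories of bundles $V$ on $X$ and $W$ on $Y$ which occur in some isomorphism
$$\Phi^{-1}\circ(V\otimes-)\circ\Phi\cong(W\otimes-).$$
Conjugation by $\Phi$ then gives a $k$-linear monoidal equivalence
$$\tau:\V_X\lra\V_Y.$$
By (\ref{serre}), $\tau(\omega_X^j)\cong\omega_Y^j$ for all $j$. The functor $\tau$ need not respect the symmetry of the tensor product, so it may take a commutative algebra to a non-commutative one (Example \ref{heisenberg}).

\subsection{}\label{twist}
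Call a projective Gorenstein scheme $Z$ of dimension $m>0$ \emph{spherical} if $\omega_Z$ is trivial and $H^*(\OO_Z)=k\oplus k[-m]$. Integral genus one curves with trivial dualising sheaf are spherical, as are K3 surfaces and the covers $X^\flat$ of Enriques surfaces. For such $Z$ the ideal sheaf $\I_\Delta$ is the kernel of an FM transform $T_Z$, a shift of the Seidel-Thomas twist in $\OO_Z$ \cite{ST}. There is a triangle
$$T_Z(F)\lra \mathbf R\Gamma(F)\otimes\OO_Z\lra F,$$
so $T_Z(\OO_z)=\I_z$ and $T_Z(\OO_Z)=\OO_Z[-m]$.

\section{Lifts of FM transforms}

Throughout this section $p_X:\Xt\to X$ is a cover, and $\A=p_{X*}\OO_{\Xt}$.

\begin{defn}
A \emph{lift} of $\Phi:\D(Y)\to\D(X)$ \emph{along} $p_X$ consists of a cover $p_Y:\Yt\to Y$ and an FM transform $\Phit$ from $\Yt$ to $\Xt$ such that
\begin{equation}\label{lift}
p_{X*}\circ\Phit\cong\Phi\circ p_{Y*},\qquad p_X^*\circ\Phi\cong\Phit\circ p_Y^*.
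\end{equation}
In this situation we also say that $\Phit$ \emph{descends}.
\end{defn}

Finite direct image detects boundedness and coherence, so a lift restricts to an equivalence $\D(\Yt)\to\D(\Xt)$. In terms of the kernel $\Pt$ of $\Phit$, the conditions (\ref{lift}) read
\begin{equation}\label{liftker}
(1\times p_X)_*\Pt\cong(p_Y\times1)^*\P,\qquad(1\times p_X)^*\P\cong(p_Y\times1)_*\Pt.
\end{equation}

\begin{defn}
Let a finite group scheme $G$ act on $\Xt$ and $\Yt$. The transform $\Phit$ is \emph{equivariant} if the pull-backs of $\Pt$ to $G\times\Yt\times\Xt$ by the diagonal action and by the projection are isomorphic.
\end{defn}

For a constant group this is the notion used in \cite{BM}, once the automorphism of $G$ allowed there has been absorbed into one of the actions.

\begin{lemma}\label{monad}
Suppose $\A$ belongs to $\V_X$, and let $\B$ be the algebra $\tau(\A)$.
\begin{enumerate}
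\item[(a)] The fibre of $\B$ at $y$ is the opposite algebra of $\End(p_X^*\P_y)$.
\item[(b)] If $\B$ is commutative, then $\Phi$ has a lift with $\Yt=\Spec\B$.
\item[(c)] If moreover $p_X$ is a $G$-torsor, then so is $p_Y$, and this lift is equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The monads $\A\otimes-$ and $\B\otimes-$ are conjugate under $\Phi$. So $\Phi$ induces an equivalence $\Phi_\A$ from left $\B$-modules in $\Dq(Y)$ to $\A$-modules in $\Dq(X)$. The same holds for any algebra in $\V_X$, and these equivalences commute with restriction and extension of scalars. In particular $\Phi_\A$ takes the free module $\B\otimes\OO_y$ to $p_X^*\P_y$, which proves (a).

If $\B$ is commutative, then $\Phit=\Phi_\A$ is an equivalence $\Dq(\Yt)\to\Dq(\Xt)$ satisfying (\ref{lift}). Its kernel is bounded and coherent by (\ref{liftker}). This proves (b).

A $G$-action on $\Xt$ over $X$ is a coaction $\delta:\A\to\A\otimes_k\OO(G)$ which is a homomorphism of algebras. It defines a torsor when the composite
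$$\A\otimes\A\xrightarrow{\,1\otimes\delta\,}\A\otimes\A\otimes_k\OO(G)\lra\A\otimes_k\OO(G)$$
is an isomorphism. These conditions involve only the $k$-linear monoidal structure, so $\tau(\delta)$ makes $\Yt$ a $G$-torsor.

Let $m_X$ and $m_Y$ be the two action morphisms. The equivalence attached to the algebra $\A\otimes_k\OO(G)$ is $1_G\times\Phit$. Extension of scalars along $\delta$ therefore gives
$$m_X^*\circ\Phit\cong(1_G\times\Phit)\circ m_Y^*.$$
On kernels, this says that the pull-backs of $\Pt$ by $(g,y,x)\mapsto(y,gx)$ and by $(g,y,x)\mapsto(g^{-1}y,x)$ are isomorphic. Substituting $gy$ for $y$ gives (c).
\end{proof}

\begin{lemma}\label{direct}
Suppose $p_X$ is a $G$-torsor and $\P_y\cong p_{X*}M$ with $M$ in $\D(\Xt)$. Then $\A\otimes\P_y\cong\P_y^{\oplus|G|}$ and $\End(p_X^*\P_y)\cong\OO(G)$.
\end{lemma}

\begin{proof}
Let $m,\pi:G\times\Xt\to\Xt$ be the action and the projection. Flat base change gives $p_X^*\P_y\cong\pi_*m^*M$. Since $p_X\pi=p_Xm$, we get
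$$\A\otimes\P_y\cong p_{X*}m_*m^*M\cong\P_y\otimes_k\OO(G).$$
By adjunction, and because $\End(\P_y)=k$, the algebra $\End(p_X^*\P_y)$ has dimension $|G|$. Functions on $G$ act on $m^*M$, and this gives a homomorphism $\OO(G)\to\End(p_X^*\P_y)$. A non-zero cohomology sheaf of $m^*M$ is faithfully flat over $G$, and $\pi$ is finite. So the homomorphism is injective, hence bijective.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\Phi:\D(Y)\to\D(X)$ be an FM transform, and let $p_X:\Xt\to X$ be a cover of degree $d$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ lifts along $p_X$.
\item[(b)] For every $y\in Y$ one has $p_{X*}p_X^*\P_y\cong\P_y^{\oplus d}$, and the algebra $\End(p_X^*\P_y)$ is commutative.
\end{enumerate}
If $p_X$ is a torsor under a finite group scheme $G$, they are also equivalent to
\begin{enumerate}
\item[(c)] For every $y\in Y$, the object $\P_y$ is the direct image of an object of $\D(\Xt)$.
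\end{enumerate}
In that case there is an equivariant lift in which $\Yt\to Y$ is a $G$-torsor.
\end{thm}

\begin{proof}
Assume (a), and let $e$ be the degree of $p_Y$. Then $p_X^*\P_y\cong\Phit(p_Y^*\OO_y)$. Its endomorphism algebra is the ring of functions on the fibre $p_Y^{-1}(y)$, and its direct image is $\P_y^{\oplus e}$. Comparing lengths at a generic point of the support of a cohomology sheaf of $\P_y$ gives $e=d$, so (b) holds. If $\tilde y$ lies over $y$, then $\P_y\cong p_{X*}\Phit(\OO_{\tilde y})$, so (c) holds too.

For a torsor, (c) implies (b) by Lemma \ref{direct}.

Finally assume (b), and let $\K$ be the kernel of $\Phi^{-1}\circ(\A\otimes-)\circ\Phi$. Then
$$\K_y\cong\Phi^{-1}(\A\otimes\P_y)\cong\OO_y^{\oplus d},$$
so $\A$ belongs to $\V_X$ by Lemma \ref{diagonal}. The fibres of $\B=\tau(\A)$ are commutative by Lemma \ref{monad}(a). Since $Y$ is reduced and $\B$ is locally free, $\B$ is commutative. The rest of Lemma \ref{monad} completes the proof.
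\end{proof}

\begin{rmk}\label{dense}
Suppose it is known that $\Phi^{-1}(\A\otimes\P_y)$ is a sheaf of finite length for all $y$. Then the last paragraph of the proof only needs (b), or (c), for a dense set of points $y$. Some such assumption is necessary (Example \ref{bad}).
\end{rmk}

\begin{thm}\label{descent}
Let $\Xt\to X$ and $\Yt\to Y$ be $G$-torsors whose only global functions are constants, and let $\Phit$ be an equivariant FM transform from $\Yt$ to $\Xt$. Then $\Phit$ is a lift of an FM transform $\D(Y)\to\D(X)$ if and only if $\Phit(\OO_{\Yt})$ is the pull-back of an object of $\D(X)$. This always holds if $G=\mu_n$, or if $G$ has prime order.
\end{thm}

\begin{proof}
Necessity follows from (\ref{lift}). For the converse, note that since $\Phit$ is an equivalence, $\Pt$ has the same self-Ext groups as the structure sheaf of the diagonal of $\Yt$. So it is simple and has none in negative degrees. The same is true of $Q=\Phit(\OO_{\Yt})$.

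For affine $S$, consider the pairs consisting of a point $g\in G(S)$ and an isomorphism $g^*\Pt_S\cong\Pt_S$. By equivariance they form a central extension of $G$ by $\Gm$. Direct image to $\Xt$ identifies this with the analogous extension for $Q$, which splits if $Q$ is a pull-back.

The extension also splits whenever it is commutative, and it is commutative if $G$ has prime order \cite[\S23, Lemma 1]{Mum}. For $G=\mu_n$ the commutator pairing is a homomorphism $\mu_n\to\Z/n$, so it kills the identity component. It is then an alternating pairing on a cyclic group, and hence is trivial. So in all our cases there is a splitting.

A splitting is a descent datum for $\Pt$ along
$$\Yt\times\Xt\lra W=(\Yt\times\Xt)/G.$$
No higher coherence data are needed, because the negative self-Ext groups vanish. Thus $\Pt$ is the pull-back of an object of $\D(W)$. Let $\P$ be the direct image of that object on $Y\times X$. The base change of $W\to Y\times X$ to either $\Yt\times X$ or $Y\times\Xt$ is $\Yt\times\Xt$. Hence (\ref{liftker}) holds, and the integral functor $\Phi$ with kernel $\P$ satisfies (\ref{lift}).

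Let $\Psi$ be the right adjoint of $\Phi$. Taking right adjoints in the second isomorphism of (\ref{lift}) gives $\Psi p_{X*}\cong p_{Y*}\Phit^{-1}$. It follows that
$$\Psi\Phi\, p_{Y*}\cong p_{Y*},\qquad\Phi\Psi\, p_{X*}\cong p_{X*}.$$
So $\Psi\Phi$ and $\Phi\Psi$ fix the structure sheaves of all points. By Lemma \ref{diagonal} each is given by tensoring with a line bundle, and therefore $\Phi$ is an equivalence.
\end{proof}

\begin{thm}\label{canonical}
Let $k$ have any characteristic.
\begin{enumerate}
\item[(a)] Let $\Xt$ be the cyclic cover defined by $\omega_X^j$ and a section of $\omega_X^{jn}$, where $j\in\Z$ and $n\geq1$. Every FM transform $\D(Y)\to\D(X)$ has a lift in which $\Yt$ is the cyclic cover defined by $\omega_Y^j$ and a section of $\omega_Y^{jn}$.
\item[(b)] Suppose $\omega_X$ and $\omega_Y$ have order $n$. Every FM transform $\D(Y)\to\D(X)$ lifts to a $\mu_n$-equivariant FM transform between the canonical covers. Every $\mu_n$-equivariant FM transform between these covers is such a lift.
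\end{enumerate}
\end{thm}

\begin{proof}
Put $L=\omega_X^j$, and regard the section as a map $s:L^{-n}\to\OO_X$. The algebra $\A$ is built from $L^{-1}$ and $s$ using only direct sums and the monoidal structure. So $\tau(\A)$ is built in the same way from $\omega_Y^{-j}$ and $\tau(s)$. It is therefore the algebra of a cyclic cover, and in particular is commutative. If $s$ is an isomorphism then so is $\tau(s)$. Now apply Lemma \ref{monad} and Theorem \ref{descent}.
\end{proof}

\section{Beyond the canonical cover}

Let us call a torsor over $X$ \emph{characteristic} if every FM transform $\D(Y)\to\D(X)$, for every $Y$, lifts along it. By Theorem \ref{main}(c), a torsor which is trivial on a characteristic torsor is again characteristic.

\subsection{}
The first result needs no assumption on the order of $\omega_X$ or on the Galois group.

\begin{thm}\label{etale}
Let $\Xt\to X$ be a finite \'etale Galois cover. Suppose it is trivial on every connected reduced projective $X$-scheme on which $\omega_X$ becomes trivial. Then it is characteristic.
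\end{thm}

\begin{proof}
Let $\rho:X^\times=\Spec\bigoplus_{i\in\Z}\omega_X^i\to X$, and let $t$ be the tautological trivialisation of $\rho^*\omega_X$. Choose an isomorphism $\theta:\P_y\to\P_y\otimes\omega_X$, and let $M$ be the cone of
$$\rho^*\theta-t:\rho^*\P_y\lra\rho^*(\P_y\otimes\omega_X).$$
Use $\theta$ to identify all the objects $\P_y\otimes\omega_X^i$ with $\P_y$. The direct image of the displayed map then becomes multiplication by $z-1$ on $\P_y\otimes_kk[z,z^{-1}]$. Hence $\rho_*M\cong\P_y$.

It follows that the support of $M$ is finite over $X$, and so is projective. By hypothesis $\Xt\times_XX^\times\to X^\times$ splits over this support. The pull-back of $M$ decomposes according to the sheets, and the summand on any one sheet has direct image $M$. Pushing this summand forward to $\Xt$ gives an object with direct image $\P_y$, necessarily bounded and coherent. So Theorem \ref{main}(c) holds.
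\end{proof}

\subsection{}
Let $k=\C$, and suppose that $\omega_X$ is torsion and $h^1(\OO_X)=1$. By the Bochner principle (see \cite{Be}), $E=\Aut^0(X)$ is an elliptic curve, acting on the Albanese variety $A$ through an isogeny $\psi:E\to A$. Put $G=\ker\psi$. If $F$ is an Albanese fibre, then $X\times_AE\cong E\times F$ is a $G$-torsor over $X$.

\begin{thm}\label{irregular}
In this situation, suppose some power $\eta$ of $\omega_X$ lies in $\Pic^0(X)$ and has order equal to the exponent of $G$. Then $E\times F\to X$ is characteristic.
\end{thm}

\begin{proof}
Identify elliptic curves with their duals, so that $\Pic^0(X)=A$. The algebra $\A$ is the sum of the line bundles in $\widehat G=\ker\psi^\vee$. This group contains $\eta$, because $\omega_X$ is $E$-linearised and so pulls back trivially under an orbit map $E\to X$. Write $\psi=m\psi_0$, where $\psi_0$ has cyclic kernel, and let $n$ be the exponent of $G$. Then $\psi^\vee\psi_0=n$, so $\widehat G=\psi_0(E[n])$.

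By Rouquier's theorem \cite[Thm.~4.18]{Ro}, conjugation by a transform $\Phi$ is an isomorphism of algebraic groups
$$\Aut^0(Y)\times\Pic^0(Y)\cong E\times A.$$
The two factors on the left have equal dimension, since $\omega_Y$ is torsion. So the image $H$ of $\Pic^0(Y)$ is an elliptic curve. It fixes every $\P_y$, and it contains $(0,\eta)$ by (\ref{serre}).

We claim that $H$ contains $0\times\widehat G$. We may assume that $H$ surjects onto $E$. Pull $\P_y$ back along an orbit map meeting its support, and let $M$ be a non-zero cohomology sheaf. For $(e,L)\in H$, translation by $e$ changes $M$ only by the twist $\psi^*L^{\pm1}$. So $M$ is a vector bundle, and taking determinants gives a relation
$$\pm\deg(M)\,e+\rk(M)\,\psi^\vee(L)=0$$
on $H$. Hence $H$ is the image of $e\mapsto(ae,b\psi_0(e))$ for some coprime integers $a>0$ and $b$. Its intersection with $0\times A$ is $\psi_0(E[a])$. This contains the element $\eta$ of order $n$, so $n$ divides $a$. The claim follows.

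Thus each $L\in\widehat G$ lies in $\V_X$, with $\tau(L)$ a line bundle, and there are isomorphisms $u_L:\P_y\to\P_y\otimes L$. They form a basis of $\End(p_X^*\P_y)$. Conjugation by $u_L$ acts on the two lines
$$\Ext^{\dim X}(\P_y,\P_y),\qquad\Hom(\P_y,\P_y\otimes\omega_X),$$
and preserves the trace pairing between them. It is the identity on the first, because tensoring with $\tau(L)$ acts trivially on $\Ext^*(\OO_y,\OO_y)$. So it is the identity on the second, and $u_\eta$ is central. Since $\widehat G$ has at most two generators and $\eta$ has maximal order, $\widehat G/\langle\eta\rangle$ is cyclic. The algebra is therefore commutative, and Theorem \ref{main}(b) holds.
\end{proof}

\subsection{}
We turn to surfaces, in arbitrary characteristic, with the notation of (\ref{list}).

\begin{prop}\label{enriques}
If $X$ is an Enriques surface, then $X^\flat\to X$ is characteristic.
\end{prop}

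\begin{proof}
By Theorem \ref{canonical} we may assume that $\omega_X$ is trivial. Let $e\in H^1(\OO_X)$ be the class of (\ref{enr}). The line bundle $\det\P$ defines a morphism from $Y$ to the Picard scheme of $X$. The latter has dimension zero, and $Y$ is reduced and connected, so this morphism factors through $\Spec k$.

Every $u\in\Ext^1(\P_y,\P_y)\cong\Ext^1(\OO_y,\OO_y)$ is the Kodaira-Spencer class of a tangent vector to $Y$. The derivative of the determinant in that direction is $\tr(u)\in H^1(\OO_X)$, by \cite{LO}. So $\tr(u)=0$, and
$$\tr\bigl((e\otimes1_{\P_y})\circ u\bigr)=e\cup\tr(u)=0$$
for all $u$. Serre duality gives $e\otimes1_{\P_y}=0$, so that $\A\otimes\P_y\cong\P_y^{\oplus2}$. The algebra $\End(p^*\P_y)$ then has dimension two, so it is commutative, and Theorem \ref{main}(b) holds.
\end{proof}

\begin{lemma}\label{sheaf}
Let $X$ be bielliptic or quasi-bielliptic, and let $Y$ be derived equivalent to $X$. Any special object $F$ of $\D(Y)$ with $\dim\Ext^1(F,F)=2$ is a shift of a sheaf.
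\end{lemma}

\begin{proof}
On a smooth surface one has Mukai's inequality
\begin{equation}\label{mukai}
\sum_i\dim\Ext^1(\mathcal H^i(F),\mathcal H^i(F))\leq\dim\Ext^1(F,F).
\end{equation}
Indeed, the spectral sequence with $E_2^{p,q}=\bigoplus_i\Ext^p(\mathcal H^i,\mathcal H^{i+q})$ is concentrated in the columns $p=0,1,2$, so $E_2^{1,0}$ survives.

There is no non-zero sheaf $M$ on $X$ with $\Ext^1(M,M)=0$. Such a sheaf would be invariant under the connected groups $E$ and $\Pic^0(E/G)$. The first invariance makes its support dominate $E/G$, so that $\alpha_*M(m)$ is a sheaf of positive rank for $m\gg0$. The second makes this sheaf invariant under $\Pic^0(E/G)$, and taking determinants gives a contradiction. By (\ref{mukai}), every non-zero object of $\D(X)$ has non-zero $\Ext^1$ with itself.

Riemann-Roch on $X$ reads
\begin{equation}\label{rr}
\chi(M,N)=\rk(M)\chi(N)+\rk(N)\chi(M)-c_1(M)\cdot c_1(N),
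\end{equation}
so $\chi(M,M)$ is always even. Both properties pass to $\D(Y)$. By Serre duality, a non-zero special sheaf $M$ on $Y$ therefore has $\dim\Ext^1(M,M)$ even and positive. The cohomology sheaves of $F$ are special, so (\ref{mukai}) allows only one of them to be non-zero.
\end{proof}

The transforms $1_E\times T_C$ and $T_E\times1_C$ of $E\times C$ are $G$-equivariant, and take the structure sheaf to a shift of itself. By Theorem \ref{descent} they descend to autoequivalences $T_\alpha$ and $T_\beta$ of $\D(X)$.

\begin{prop}\label{bielliptic}
If $X$ is bielliptic or quasi-bielliptic, then the torsor $p:E\times C\to X$ is characteristic.
\end{prop}

\begin{proof}
Fix a transform $\Phi:\D(Y)\to\D(X)$.

\emph{Step 1: it is enough to show that $\P_y$ is a direct image for general $y$.}
The regular representation of $G$ is filtered by characters, so $\A$ is filtered by bundles $\alpha^*L$ with $L\in\Pic^0(E/G)$. As in \cite{Ro}, consider those $L$ for which $\Phi^{-1}(\alpha^*L\otimes\P_y)$ is the structure sheaf of a point for all $y$. They form an open subset of $\Pic^0(E/G)$ which contains the identity and is closed under products. So they form the whole group, and Remark \ref{dense} applies.

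\emph{Step 2: a numerical reduction.}
Shifts, twists by line bundles and $T_\alpha^{\pm1}$ all preserve the class of direct images from $E\times C$. So we may compose $\Phi$ with them. Let $r$ be the rank of $\P_y$ and $d$ its degree on the fibres of $\alpha$. These functors allow the moves
$$(r,d)\mapsto(r\pm d,d),\qquad(r,d)\mapsto(r,d\pm\lambda r).$$
Make $|r|+|d|$ as small as possible. If $rd\neq0$, then $2|r|\leq|d|$ and $2|d|\leq\lambda|r|$, which contradicts $\lambda\leq3$. So $r=0$ or $d=0$. By Lemma \ref{sheaf}, each $\P_y$ is a shift of a sheaf.

\emph{Step 3: if $r\neq0$ and $d=0$, then $\lambda=1$.}
Fix a fibre of $\alpha$, the image of $\{e_0\}\times C$. Let $N$ be a torsion-free sheaf of rank one on this fibre with $\chi(N)=0$. On $X$ it is simple and special with $\chi(N,N)=0$, so $\Phi^{-1}(N)$ is a shift of a sheaf by Lemma \ref{sheaf}. The rank of that sheaf is $\pm\chi(N,\P_y)=0$. Hence $\Ext^*(\P_y,N)=0$ for general $y$. Only finitely many such $N$ are not line bundles belonging to $J^\circ$, and $\OO_C$ is one of them. Choose $y$ so that the vanishing holds for all of these.

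Let $F$ be the sheaf obtained by shifting $\P_y$, and write $r>0$ for its rank. Lemma \ref{sheaf} applies also to the derived dual of $F$, so $F$ is locally free. Since $d=0$ and the Picard number is 2, we have $c_1(F)^2=0$. Then $\chi(F,F)=0$ and (\ref{rr}) give $\chi(F)=\chi(F^\vee)=0$. Put $V=p^*F^\vee$, and let $V_e$ be its restriction to $\{e\}\times C$. For $N\in J$ we have $\chi(V_e\otimes N)=0$ and $\chi(V\otimes N)=|G|\chi(F^\vee)=0$.

Let $\Theta\subset E\times J$ be the locus of pairs $(e,N)$ with $H^1(V_e\otimes N)\neq0$, with the scheme structure given by the zeroth Fitting ideal. It is locally the vanishing locus of a determinant, and it misses $(e_0,\OO_C)$, so it is a divisor. Its formation commutes with base change, so it is $G$-invariant.

Suppose $E\times\{N\}$ is not contained in $\Theta$. Then the direct image of $V\otimes N$ on $E$ is a torsion sheaf placed in degree one, of length $-\chi(V\otimes N)=0$. So $E\times\{N\}$ does not meet $\Theta$. It follows that $\Theta=E\times D$ for a $G$-invariant divisor $D$ on $J$. By the choice of $y$, it is supported in $J^\circ$. In particular no $V_e$ has any cohomology.

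Choose a smooth point $c_0\in C$, and identify the smooth locus of $C$ with $J$ by $c\mapsto\I_c(c_0)$. The evaluation map
$$H^0(V_e(c_0))\otimes\OO_C\lra V_e(c_0)$$
is a map of bundles of rank $r$, and its fibre at $c$ computes the cohomology of $V_e\otimes\I_c(c_0)$. Its determinant defines a divisor in $|\det V_e\otimes\OO_C(rc_0)|$ which agrees with $D$ on the smooth locus. For $e=e_0$ this divisor avoids the cusp, if there is one, by the choice of $y$. So $\deg D=r$, and the divisor equals $D$ for every $e$. Thus the sum of $D$ in $J(k)$ is $(\det V_e)^{-1}$.

Lemma \ref{orbits} now shows that $\lambda$ divides $r$, and that $\det F$ is trivial on every fibre of $\alpha$. So $\det F$ is pulled back from $E/G$. By (\ref{rr}), $\lambda$ divides $\chi(M,F)$ for all $M$ in $\D(X)$. But $\chi(\Phi(\OO_Y),\P_y)=1$, so $\lambda=1$.

\emph{Step 4: conclusion.}
If $\lambda=1$ we can move from $(r,0)$ to $(r,r)$ and then to $(0,r)$. So in all cases we may assume that $r=0$. Then $c_1(\P_y)^2=0$ by (\ref{rr}), so $c_1(\P_y)$ is proportional to the fibre class of $\alpha$ or of $\beta$. Up to a shift $\P_y$ is a simple sheaf, so it is supported scheme-theoretically on a single fibre of that fibration.

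The torsor $p$ has a section over each fibre of $\alpha$. By Lemma \ref{orbits} it has a section $E\times\{c\}$ over all but finitely many fibres of $\beta$. When the supports lie in fibres of $\beta$, the points $y$ for which $\P_y$ meets one of these finitely many fibres form a closed set. It is not all of $Y$, since the supports of the $\P_y$ cover $X$. So for general $y$ the object $\P_y$ is a direct image.
\end{proof}

\subsection{}
It remains to show that no larger torsors are characteristic.

\begin{lemma}\label{maximal}
Let $p:\Xt\to X$ be a torsor, with $\Xt$ integral and spherical of dimension at least two. Then every characteristic torsor over $X$ is trivial on $\Xt$.
\end{lemma}

\begin{proof}
By Theorem \ref{descent}, $T_{\Xt}$ descends to an autoequivalence of $\D(X)$, and this takes $\OO_x$ to $F=p_*\I_{\tilde x}$. Let $q:X'\to X$ be a characteristic torsor of degree $m$. Theorem \ref{main} gives $F\otimes q_*\OO_{X'}\cong F^{\oplus m}$. The double dual of $F$ is $p_*\OO_{\Xt}$. Taking double duals and then global sections, we find that the rank $m$ bundle $V=p^*q_*\OO_{X'}$ has $h^0(V)=m$.

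Since $q$ is a torsor, $V\otimes V\cong V^{\oplus m}$. As Nori observed \cite{No}, the pull-back of such a bundle to a smooth projective curve has no line subbundle of positive degree: all powers of the subbundle would embed in it. Any two points of $\Xt$ lie on an integral curve, so a non-zero section of $V$ vanishes nowhere. Thus $V=H^0(V)\otimes_k\OO_{\Xt}$ as an algebra, and any $k$-point of $\Spec H^0(V)$ gives a morphism $\Xt\to X'$ over $X$.
\end{proof}

\begin{thm}\label{surfaces}
Let $X$ be a surface with $K_X\equiv0$, in any characteristic. A torsor over $X$ under a finite group scheme is characteristic if and only if it is trivial on $X^\flat$. Moreover, every FM transform $\Phi:\D(Y)\to\D(X)$ lifts to an FM transform
$$\D(Y^\flat)\lra\D(X^\flat).$$
\end{thm}

\begin{proof}
The torsor $X^\flat$ is characteristic by Propositions \ref{enriques} and \ref{bielliptic}. Hence so is any torsor which is trivial on it.

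Conversely, let $q:X'\to X$ be characteristic. For K3 and Enriques surfaces apply Lemma \ref{maximal}. For the other cases, suppose that some transform takes the structure sheaf of a point to a line bundle $M$ on a subscheme $Z\subset X$. By Theorem \ref{main}(c), $M$ is a module over $q_*\OO_{X'}$. This gives an algebra map $q_*\OO_{X'}\to\mathcal End(M)=\OO_Z$, so $q$ is trivial on $Z$. The Poincar\'e bundle now settles the abelian case.

Let $X=(E\times C)/G$. The transform $T_\alpha$ shows that $q$ is trivial on each fibre of $\alpha$. By Grauert's theorem the algebra $q_*\OO_{X'}$ is then pulled back from $E/G$, so $X'$ is the base change of a cover $E'\to E/G$. The transform $T_\beta$ shows that $q$ is trivial on $E\times\{c\}$ for general $c$. So $E\to E/G$ factors through $E'$, and $q$ is trivial on $E\times C$.

For the last statement, note that $Y$ is also a surface with $K_Y\equiv0$. Let $\Yt\to Y$ be the torsor obtained by applying $\tau$ to the algebra of $X^\flat$. It has $H^0(\OO_{\Yt})=k$, since $\tau$ is fully faithful. By (\ref{lift}), $\Phi$ matches direct images from $\Yt$ with direct images from $X^\flat$. Composing any transform with target $\D(Y)$ with $\Phi$, we see from Theorem \ref{main}(c) that $\Yt$ is characteristic. So there is a morphism $Y^\flat\to\Yt$ over $Y$.

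The same argument for $\Phi^{-1}$, followed by an application of $\tau$, gives a morphism $\Yt\to Y^\flat$ over $Y$. Both composites are automorphisms by (\ref{covers}), so $\Yt\cong Y^\flat$.
\end{proof}

\section{Examples}

In this section $k=\C$. The first two examples give characteristic covers which are not canonical covers. The other two show that the conditions of Theorem \ref{main} cannot be weakened.

\begin{example}\label{fermat}
For $n\geq3$, let $F\subset\mathbb P^{n-1}$ be the Fermat hypersurface of degree $n$. Let $G=E[n]\cong\mu_n^2$ act on $F$ by scaling the first two coordinates. The action is faithful, and $G$ acts on $H^0(\omega_F)$ by a character of order $n$. So $X=(E\times F)/G$ has dimension $n-1$ and satisfies the hypotheses of Theorem \ref{irregular}. Its canonical cover has degree $n$, but every FM transform lifts along the cover $E\times F$, of degree $n^2$.
\end{example}

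\begin{example}
Let $X$ be a minimal elliptic surface of Kodaira dimension one with $\chi(\OO_X)>0$. Its fundamental group is the orbifold fundamental group of the base \cite[Ch.~II]{FM}. A connected projective $X$-scheme on which $\omega_X$ becomes trivial maps into a fibre. On a fibre $mF_0$ of multiplicity $m$, any \'etale cover of $X$ is split by the $\mu_m$-torsor attached to $\OO_X(F_0)|_{F_0}\cong\omega_X^{-1}|_{F_0}$. So by Theorem \ref{etale}, all finite \'etale Galois covers of $X$ are characteristic. Every finite group occurs as the Galois group, for a base of large enough genus.
\end{example}

\begin{example}\label{heisenberg}
Let $X$ be an elliptic curve, let $p$ be multiplication by $n>1$, and let $\Phi$ take points to stable bundles of rank $n$ and degree one. These bundles are invariant under twisting by $n$-torsion line bundles, so $p_*p^*\P_y\cong\P_y^{\oplus n^2}$ and $\A$ belongs to $\V_X$. But a bundle of rank $n$ is not a direct image under a map of degree $n^2$. So $\Phi$ does not lift, and $\tau(\A)$ is not commutative.
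\end{example}

\begin{example}\label{bad}
Let $S$ be an Enriques surface, embedded in $X=\mathbb P(\OO_S\oplus\omega_S)$ as the section with normal bundle $\omega_S$. Then $\OO_S$ is a spherical object of $\D(X)$ in the sense of \cite{ST}. The associated twist fixes $\OO_x$ for $x\notin S$. For $x\in S$, the image of $\OO_x$ has the ideal of $x$ in $S$ as a cohomology sheaf. That sheaf is not a direct image from the connected \'etale double cover of $X$, because the cover does not split over $S$. So the twist does not lift, although condition (c) holds on a dense open set.
\end{example}

\end{document}
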